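\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\arsinh}{arsinh}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\U{{\rm U}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\d{{\rm d}}
\def\pd{\partial}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\ze{\zeta}
\def\Om{\Omega}
\def\Th{\Theta}
\begin{document}
\title{$\U(1)$-invariant special Lagrangian 3-folds:\\
sharp regularity and general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

A special Lagrangian 3-fold (SL 3-fold) in $\C^3$ is a submanifold
calibrated by $\Re(\d z_1\wedge\d z_2\wedge\d z_3)$, in the sense of Harvey
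and Lawson \cite{HaLa}. Those invariant under
$(z_1,z_2,z_3)\mapsto({\rm e}^{i\theta}z_1,{\rm e}^{-i\theta}z_2,z_3)$ were
studied by Joyce \cite{J1,J2,J3}, and serve as local models for singular
fibres of special Lagrangian fibrations. Given $a\in\R$ and functions $u,v$
of $(x,y)$, put
\begin{equation}
N=\bigl\{(z_1,z_2,z_3):z_1z_2=v+iy,\;\> z_3=x+iu,\;\>
|z_1|^2-|z_2|^2=2a\bigr\}.
\label{eN}
\end{equation}
With subscripts denoting derivatives, $N$ is special Lagrangian when
\begin{equation}
u_x=v_y\quad\text{and}\quad v_x=-2\rho\,u_y,\quad\text{where}\quad
\rho=(v^2+y^2+a^2)^{1/2}.
\label{eCR}
\end{equation}
This system is elliptic except at the {\it singular points}, where $\rho=0$.
These occur only for $a=0$, and give singularities of $N$. Locally there is
a potential $f$ with $f_y=u$ and $f_x=v$, and we have
\begin{align}
P(f)&=(f_x^2+y^2+a^2)^{-1/2}f_{xx}+2f_{yy}=0,\label{eP}\\
Q(v)&=(\rho^{-1}v_x)_x+2v_{yy}=0.\label{eQ}
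\end{align}

Call a smooth closed topological disc in $\R^2$ a {\it domain}. For $a\ne0$
and $C^{2,\alpha}$ data, Joyce solved the Dirichlet problem for \eqref{eP}
on strictly convex domains \cite[Th.~7.6]{J1}, and for \eqref{eQ} on all
domains \cite[Th.~8.8]{J1}. He treated $a=0$ in
\cite[Th.s 6.1 \& 7.1]{J2}, on strictly convex domains symmetric about the
$x$-axis. There the data for $f$ are $C^{3,\alpha}$, and the data for $v$
are $C^{2,\alpha}$ and nonzero on the $x$-axis. The resulting $u,v$ are
continuous, with $v_x$ bounded, $u_x=v_y$ in $L^p$ for $p$ at best up to
$\frac52$, and $u_y\in L^q$ for $q<2$. Joyce remarks that his conditions on
the domain can be relaxed, and Beard \cite{Bear} has carried the nonsingular
theory to higher dimensions. We know of no later improvement of these results.

In this paper we find the optimal interior regularity of solutions, and
remove all of the above restrictions on the domain, the data and $a$. After
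some background in \S\ref{s2}, we construct a family of model solutions in
\S\ref{s3}. In \S\ref{s4} we use them to prove that solutions with $\rho$
bounded satisfy the interior estimates
\begin{equation}
|u_x|=|v_y|\le C,\qquad |v_x|\le C\rho^{1/2},\qquad |u_y|\le C\rho^{-1/2},
\label{emain}
\end{equation}
{\it uniformly as $a\to0$}. Theorem \ref{treg} extends this to all weak
solutions. So $v$ is locally Lipschitz and $f$ is locally $C^{1,1/2}$. The
Harvey--Lawson cone shows that none of the exponents can be improved.

Section \ref{s5} proves our main existence result, Theorem \ref{tf}. The
Dirichlet problem for \eqref{eP} is uniquely solvable {\it for every
$a\in\R$ and all continuous boundary data, on every bounded simply connected
open set}, with no regularity required of the boundary. More generally, it is
enough that no component of the complement be a point. Section \ref{s6}
solves the Dirichlet problem for \eqref{eQ} for every $a$ and all continuous
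data, on every domain. For this second problem we do need the boundary to be
smooth. When $a=0$ we claim only continuity at the boundary, in both problems.

Finally, \S\ref{s7} shows that at each singular point $N$ has a unique
tangent cone, which has multiplicity one and is again a graph. The
possible cones were listed in \cite[\S5]{J3}. Uniqueness is known once some
tangent cone is a multiplicity one torus cone, by Simon \cite{Sim1}, or a
multiplicity one pair of planes meeting in a line, by Li \cite{Li}. The new
point is that \eqref{emain} excludes vertical cones and higher
multiplicities, so that one of these cases always holds.

The idea of bounding derivatives by intersecting a solution with model
solutions is Joyce's \cite[Th.~6.9]{J1}, \cite[\S4--\S5]{J2}. His models are
perturbations of affine solutions. Ours run all the way from affine
solutions to the Harvey--Lawson solution, and are controlled by monotonicity
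instead. They solve a real Monge--Amp\`ere equation, a form of \eqref{eCR}
used by Habibi Esfahani and Li \cite{EsLi}. When $a=0$ that equation is
$\det\pd^2g=1/(2|w|)$, whose convex solutions were shown by Daskalopoulos and
Savin \cite{DaSa} to be asymptotically radial at $w=0$. Their theorem guided
Proposition \ref{pflat}, but is not used in the proof.

\section{Background material}
\label{s2}

\subsection{Weak solutions}

Put $A(y,v)=\arsinh\bigl(v/(y^2+a^2)^{1/2}\bigr)$. Then
$\pd A/\pd v=\rho^{-1}$, so $P(f)=A(y,f_x)_x+2f_{yy}$ and
$Q(v)=A(y,v)_{xx}+2v_{yy}$. For every $a$ we have
\begin{equation}
|A(y,v)|\le\arsinh\bigl(|v|/|y|\bigr).
\label{eA}
\end{equation}

\begin{dfn} Let $\Om\subset\R^2$ be open and $a\in\R$. A {\it weak solution}
of \eqref{eP} is a function $f\in C^0(\Om)\cap W^{1,2}_{\rm loc}(\Om)$ with
$A(y,f_x)_x+2f_{yy}=0$ as distributions. Replacing `$=0$' by `$\ge0$' or
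`$\le0$' defines {\it subsolutions} and {\it supersolutions}. A pair
$u,v\in C^0(\Om)$ is a {\it weak solution} of \eqref{eCR} if $u_x=v_y$ and
$A(y,v)_x=-2u_y$ as distributions. Equivalently, $(u,v)=(f_y,f_x)$ locally,
for a weak solution $f$.
\end{dfn}

This includes the solutions of \cite{J2}. By \eqref{eA} and dominated
convergence, weak solutions are preserved under locally uniform limits of
$(u,v)$, with $a$ allowed to vary.

\begin{lem} Let $\Om$ be bounded, and let $f_1,f_2\in C^0(\overline\Om)$ be
a subsolution and a supersolution. Then $f_1-f_2$ attains its maximum
on $\pd\Om$.
\label{lcomp}
\end{lem}

\begin{proof} For $c>\max_{\pd\Om}(f_1-f_2)$, the function
$\psi=(f_1-f_2-c)_+$ is compactly supported and lies in $W^{1,2}$. By
\eqref{eA} we have $A(y,(f_j)_x)\in L^2_{\rm loc}$, so we may test with
$\psi$. As $A$ is increasing in $v$ this gives $\int\psi_y^2\le0$,
so $\psi=0$.
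\end{proof}

\subsection{Results from elliptic theory}
\label{s22}

We use the following facts about smooth solutions of \eqref{eCR} with $a\ne0$.
\begin{itemize}
\item[(i)] On a domain $S$, any smooth function on $\pd S$ is the boundary
value of $v$ for a solution $u,v\in C^\infty(S)$, unique up to adding a
constant to $u$ \cite[Th.~8.8]{J1}.
\item[(ii)] We have $u_{xx}+2(\rho u_y)_y=0$. By this and \eqref{eQ}, $u$
and $v$ obey the maximum principle. Also $p=v_x$ satisfies
\begin{equation}
(\rho^{-1}p)_{xx}+2p_{yy}=0.
\label{ep}
\end{equation}
\item[(iii)] Where $\rho$ lies between two positive constants, the De Giorgi
and Schauder estimates \cite[\S6, \S8]{GiTr} give interior bounds for all
derivatives of $v$, and an interior bound $|\pd u|\le C\sup|u|$.
\item[(iv)] An elliptic operator $\sum_i\pd_i\bigl(a^i(x,y,w,\pd w)\bigr)$
with smooth $a^i$ obeys the comparison principle for functions $w$ which are
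$C^1$ up to the boundary \cite[Th.~10.7]{GiTr}. This applies to $Q$, and to
\eqref{ep} as a linear equation in $p$.
\end{itemize}

\subsection{Pseudoholomorphic curves and their slopes}

Let $a\ne0$. Give $\R^4$, with coordinates $(x,y,u,v)$, the almost complex
structure whose $(1,0)$-forms are spanned by $\sqrt{2\rho}\,\d x+i\,\d y$
and $\sqrt{2\rho}\,\d u+i\,\d v$. The graph of $(u,v)$ is pseudoholomorphic
exactly when \eqref{eCR} holds; compare \cite[\S4.2]{J1}.

\begin{dfn} The {\it slope} of a complex tangent line is
\[
\ze=\frac{\sqrt{2\rho}\,\d u+i\,\d v}{\sqrt{2\rho}\,\d x+i\,\d y}
\in\C\cup\{\infty\}.\qquad\text{We also write}\quad
\Th=\frac{1+i\ze}{1-i\ze}.
\]
Then $\Im\ze>0$ corresponds to $|\Th|<1$, and vertical lines to $\Th=-1$.
\end{dfn}

On a graph we have
\begin{equation}
\ze=v_y+i(2\rho)^{-1/2}v_x,\qquad
|\ze|^2=v_y^2+\frac{v_x^2}{2\rho}=u_x^2+2\rho u_y^2=u_xv_y-u_yv_x.
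\label{ezeta}
\end{equation}
So \eqref{emain} says that $\ze$ is bounded. The following maps take
pseudoholomorphic curves to pseudoholomorphic curves.
\begin{itemize}
\item Translations in $x$ and $u$, and the {\it dilations}
$(x,y,u,v,a)\mapsto(tx,t^2y,tu,t^2v,t^2a)$ for $t>0$. These preserve $\ze$.
\item The reflection $(u,v)\mapsto(-u,-v)$, which takes $\Th$ to $\Th^{-1}$.
\item The {\it rotations} $R_\vartheta$, which multiply both $x+iu$ and
$y+iv$ by ${\rm e}^{i\vartheta}$. These preserve $\rho$ and multiply $\Th$
by ${\rm e}^{2i\vartheta}$.
\end{itemize}
We shall need {\it positivity of intersections} \cite[App.~E]{McSa}. Two
embedded pseudoholomorphic curves in an almost complex 4-manifold either
coincide near a common point, or meet there in an isolated point of positive
index. The index is 1 only if they are transverse.

The {\it Harvey--Lawson solution} $(u^*,v^*)$ of \cite[Th.~5.1]{J1} is the
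solution on $\R^2$ whose graph is
\begin{equation}
x=v\,(\rho+|a|)^{-1/2},\qquad u=-y\,(\rho+|a|)^{-1/2}.
\label{eHL}
\end{equation}
This graph is invariant under every $R_\vartheta$, and $v^*$ is increasing
in $x$.

\section{A family of model solutions}
\label{s3}

Throughout this section $0<|a|\le1$, and all constants are absolute. In
particular, they do not depend on $a$.

\subsection{Definition and monotonicity}

\begin{dfn} Let $\ga_*=\bigl((1+a^2)^{1/2}+|a|\bigr)^{1/2}$, so that
$1<\ga_*<2$. For $0<\ga\le\ga_*$ let $E_\ga$ be the ellipse
$\ga^2x^2+y^2\le1$. Define $(u^\ga,v^\ga)$ to be the solution of \eqref{eCR}
on $E_\ga$ with $v^\ga=\ga x$ on $\pd E_\ga$ and $u^\ga(0,0)=0$. Write
$\Sigma_\ga$ for its graph.
\end{dfn}

By \eqref{eHL}, $\Sigma_{\ga_*}$ is the part of the Harvey--Lawson graph with
$v^2+y^2\le1$. By uniqueness $v^\ga$ is odd in $x$ and even in $y$, and so
$u^\ga$ is even in $x$ and odd in $y$. For fixed $a$, the global H\"older and
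Schauder estimates bound $v^\ga$ in $C^{2,\alpha}(E_\ga)$ locally uniformly
in $\ga$. By uniqueness again, $v^\ga$ and its first derivatives depend
continuously on $\ga$. We now drop the superscript $\ga$.

\begin{prop} The model solutions have the following properties.
\begin{itemize}
\item[\rm(a)] $v_x>0$, and $(x,y)\mapsto(v,y)$ is a diffeomorphism from
$E_\ga$ to the unit disc.
\item[\rm(b)] $v_y\ge0$ when $x,y\ge0$.
\item[\rm(c)] $|u|\le|y|^{1/2}$. If $\ga\le1$ then also
$|u|\le\omega(\ga)$, where $\omega(\ga)=\ga+\ga\log(1/\ga)$.
\item[\rm(d)] $|v|\ge c_0\ga^2x^2$, for some $c_0>0$.
\end{itemize}
\label{pmono}
\end{prop}

\begin{proof} On the half-ellipse $x\ge0$ we have
$Q(\ga x)=-\ga^3x\rho^{-3}\le0$. On its curved boundary
$v^*(x,y)\ge v^*(\ga x/\ga_*,y)=\ga x$. So comparison gives
\begin{equation}
0\le v\le\min(\ga x,v^*)\quad\text{for $x\ge0$.}
\label{eupper}
\end{equation}
Hence on $\pd E_\ga\cap\{x\ge0\}$ the gradient of $v-\ga x$ is a nonnegative
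multiple of the outward normal, which gives $v_x\ge\ga$ and $yv_y\ge0$ there.
By symmetry $v_x\ge\ga$ on all of $\pd E_\ga$. Comparison for \eqref{ep}
gives $v_x\ge0$ in $E_\ga$, and the strong maximum principle gives $v_x>0$.
Part (a) follows.

For (b), take $(v,y)$ as coordinates. The first equation of \eqref{eCR} says
that $x\,\d v-u\,\d y=\d g$ for some function $g$. Then $g_{vv}=1/v_x>0$ and
$g_{vy}=-v_y/v_x$, and the second equation becomes
\begin{equation}
g_{vv}g_{yy}-g_{vy}^2=V,\quad\text{where}\quad V=(2\rho)^{-1}.
\label{eMA}
\end{equation}
We know that $h=g_{vy}$ is nonpositive on the boundary of the quarter disc
$v,y\ge0$. Suppose $h$ has a local maximum inside it. There
$g_{vvy}=g_{vyy}=0$, so that $g_{yy}g_{vvv}=V_v$ and $g_{vv}g_{yyy}=V_y$.
Applying $\pd_v\pd_y$ to \eqref{eMA}, and using $V_vV_y>0$ and
$g_{vv}g_{yy}\ge V$, we find that
\[
g_{yy}h_{vv}-2g_{vy}h_{vy}+g_{vv}h_{yy}
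=V_{vy}-\frac{V_vV_y}{g_{vv}g_{yy}}
\ge V(\log V)_{vy}=\frac{2Vvy}{\rho^4}>0.
\]
This is impossible at a maximum, so $h\le0$, proving (b).

In the first quadrant we now have $u_y<0$ and $u_x\ge0$, and $u(x,0)=0$. Thus
$u\le0$ there, and $|u(x,y)|\le|u(0,y)|$. On the $y$-axis $v=v^*=0$, so
\eqref{eupper} gives $|u_y|=v_x/2\rho\le\min(|u^*_y|,\ga/2|y|)$. Integrating
the first bound gives $|u(0,y)|\le|u^*(0,y)|\le|y|^{1/2}$. Using this for
$|y|\le\ga^2$, and the second bound for $\ga^2\le|y|\le1$, proves (c).

For (d) we construct a subsolution. Fix a smooth nondecreasing function
$\varphi$ on $[0,\infty)$ which equals $t^2$ on $[0,2]$, is constant for
large $t$, and has $\varphi''\ge-1/(4t)$. This exists because $\int\d t/t$
diverges. For $\kappa>0$ and $x>0$ put
\[
Y=(y^2+a^2)^{1/2},\quad t=Y/(\kappa x^2),\quad\Phi=1+\kappa\varphi,
\quad\underline v=\kappa x^2\Phi(t).
\]
Then $\underline v$ extends smoothly to $x=0$. With $R=(\Phi^2+t^2)^{1/2}$,
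calculation gives
\[
\frac{\rho\,Q(\underline v)}{2\kappa}=\Phi-t\Phi'+2t^2\Phi''
-\frac{2\Phi(\Phi-t\Phi')^2}{R^2}+RW,\quad\text{where}\quad
W=\frac{y^2}{Y^2}\,\varphi''+\frac{a^2}{Y^2}\,\frac{\varphi'}{t}.
\]
As $\varphi'$ has compact support, the right hand side is
$1-2/(1+t^2)+(1+t^2)^{1/2}W+O(\kappa)$, uniformly in $t$. For $t\le2$ we
have $W=2$, so this is at least $1-O(\kappa)$. For $t\ge2$ we have
$W\ge-1/(4t)$, so it is at least $\frac35-\frac{\sqrt5}{8}-O(\kappa)$.

Thus for small $\kappa$ we have $Q(\underline v)\ge0$ and
$\kappa x^2\le\underline v\le2\kappa x^2$. Take $\kappa=c_0\ga^2$ with $c_0$
small. Then $\underline v\le\ga x$ on the boundary of the half-ellipse, and
comparison gives $v\ge\underline v$.
\end{proof}

\subsection{Estimates for the slope}

\begin{prop} There exist $r_0,C>0$ with the following properties. Suppose
$(x_0,y_0)\in E_\ga$ and $\rho(x_0,y_0)\le r^2$, where $0<r\le r_0$. Then
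$\ga|x_0|\le\frac14$, and
\begin{equation}
\rho\le Cr^2\quad\text{on the rectangle}\quad
\bigl\{|x|\le|x_0|+r,\;\>|y|\le2r^2\bigr\}\subset E_\ga^\circ.
\label{edouble}
\end{equation}
Also, wherever $\rho\le r_0^2$ we have $|\ze|\le C$, and
$|\ze|\le C\omega(\ga)\rho^{-1/2}$ if $\ga\le1$.
\label{pslope}
\end{prop}

\begin{proof} Take $x_0,y_0\ge0$. For $r_0$ small, Proposition
\ref{pmono}(d) gives $\ga x_0\le\frac14$, so all points used below lie in
$E_\ga^\circ$. Put $h=2r^2$ and $b(x)=v(x,0)$, so that $b(x_0)\le r^2$.
Integrate $v_y=u_x$ and $A_x=-2u_y$ over $[x_1,x_2]\times[0,h]$, where
$0\le x_1<x_2$. As $-y^{1/2}\le u\le0$ there, we get
\begin{gather}
\int_{x_1}^{x_2}\bigl(v(x,h)-b(x)\bigr)\d x\le h^{3/2},\label{eI}\\
\int_0^h\bigl(A(y,v(x_2,y))-A(y,v(x_1,y))\bigr)\d y\le2h^{1/2}(x_2-x_1).
\label{eII}
\end{gather}

Recall that $v$ is nondecreasing in both variables on the first quadrant.
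Let $x_1=\max(x_0-r,0)$. Then $v(x_1,h)\le Cr^2$, trivially if $x_1=0$, and
by \eqref{eI} on $[x_1,x_0]$ otherwise. Next apply \eqref{eII} with
$x_2=x_0+2r$. Since $|a|\le r^2$, using \eqref{eA} we obtain
\[
h\arsinh\bigl(b(x_2)/3r^2\bigr)\le\int_0^h\arsinh(Cr^2/y)\,\d y+Cr^2\le C'r^2.
\]
So $b(x_0+2r)\le Cr^2$. Now \eqref{eI} on $[x_0+r,x_0+2r]$ gives
$v(x_0+r,h)\le Cr^2$, and \eqref{edouble} follows by monotonicity and symmetry.

Suppose next that $\rho(x_0,y_0)=r^2$, and fix $\theta\in(0,1)$ with
$C\theta^2<1$. We claim that $\rho>\theta^2r^2$ on the rectangle
$|x-x_0|\le\theta r$, $|y-y_0|\le\theta^2r^2$. If this failed at some point,
then \eqref{edouble} at that point with radius $\theta r$ would give
$\rho(x_0,y_0)\le C\theta^2r^2$, which is false. So after dilating by
$r^{-1}$, the function $\rho$ lies between absolute positive constants on a
rectangle of fixed size. The bounds on $\ze$ follow from \S\ref{s22}(iii),
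\eqref{ezeta} and Proposition \ref{pmono}(c).
\end{proof}

Fix $\de_1\in(0,\frac14r_0^2)$ so small that $C\de_1\le r_0^2$. The next
result is the key to the paper. It says that a model solution whose slope is
nearly real at a single point is nearly horizontal.

\begin{prop} Take a sequence of model solutions with parameters $a_k,\ga_k$,
and points $(x_k,y_k)$ at which $\rho\le\de_1$. Let $\ze_k$ be the slopes at
these points. If\/ $\Im\ze_k\to0$, then $\ze_k\to0$ and $\ga_k\to0$.
\label{pflat}
\end{prop}

\begin{proof} We may pass to subsequences. Let $r_k^2=\rho(x_k,y_k)$.
Translate by $-x_k$ in $x$ and dilate by $r_k^{-1}$. The rectangle
\eqref{edouble} becomes $I_k\times[-2,2]$ for an interval
$I_k\supset[-1,1]$, and the marked point becomes $(0,y_k')$ with
$|y_k'|\le1$. By Proposition \ref{pslope} the new functions $v_k$ are
uniformly bounded and uniformly Lipschitz there. So we may suppose that the
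rescaled $a_k$, the $y_k'$ and the $I_k$ converge, and that $v_k\to v$
locally uniformly on an open rectangle $I\times(-2,2)$. The convergence is
smooth where the limit has $\rho>0$. This includes the limiting marked point,
where $\rho=1$.

The function $v_x\ge0$ satisfies \eqref{ep} and vanishes at the marked point.
By the strong maximum principle it vanishes on the component of $\{\rho>0\}$
containing that point. This component contains one of the halves $y>0$,
$y<0$ of the rectangle. As $v$ is continuous and even in $y$, it depends only
on $y$. But by \eqref{eA}, the equation $A(y,v)_{xx}+2v_{yy}=0$ holds in
distributions on the whole rectangle, including across $y=0$. So $v$ is
affine and even, and thus constant. Therefore $\ze_k\to0$.

Suppose $\ga_k\ge\ga_0>0$ for all $k$. Then Proposition \ref{pmono}(d) gives
$|v_k|\ge c_0\ga_0^2(x+x_k/r_k)^2$. So $x_k/r_k$ is bounded, and $v$ is not
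identically zero. But $v_k$ vanishes on the line $x=-x_k/r_k$, which is at
distance at least 1 from the ends of $I_k$. This contradicts the constancy
of $v$.
\end{proof}

We also record what happens for small $\ga$. Wherever $\rho\le r_0^2$,
Proposition \ref{pslope} gives $|v_x|\le C\omega(\ga)$ and
$|v_y|\le C\omega(\ga)|y|^{-1/2}$. Integrate these along horizontal and
vertical segments from a point $(x_1,y_1)$ with $\rho\le\de_1$. For small
$\ga$ the condition $\rho\le r_0^2$ persists along the segments, by
continuity, and so
\begin{equation}
|u|+|v-v(x_1,y_1)|\le C\omega(\ga)\quad\text{on}\quad
\bigl\{|x-x_1|\le1,\;\>|y|\le\de_1\bigr\}\subset E_\ga.
\label{eflat}
\end{equation}

\subsection{Realizing every slope}

\begin{prop} Let $Z\in\R^4$ with $\rho(Z)\le\de_1$, and let $|\Th|<1$. Then
for some $\ga\in(0,\ga_*]$ and $\vartheta\in\R$, a translate of
$R_\vartheta\Sigma_\ga$ in the $(x,u)$ directions passes through $Z$ with
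the slope given by $\Th$.
\label{ponto}
\end{prop}

\begin{proof} Let $w_0$ be the value of $y+iv$ at $Z$. By Proposition
\ref{pmono}(a), $\Sigma_\ga$ has exactly one point with $y+iv=w$, for each
$|w|<1$. Let $\Th_\ga(w)$ be the value of $\Th$ there. It is enough to show
that $\Th$ lies on one of the loops
\[
\vartheta\longmapsto{\rm e}^{2i\vartheta}\,
\Th_\ga({\rm e}^{-i\vartheta}w_0),\qquad\vartheta\in\R/2\pi{\mathbb Z}.
\]
These depend continuously on $\ga$. For $\ga=\ga_*$ the loop is constant, as
$\Sigma_{\ga_*}$ is rotation invariant. As $\ga\to0$ the loops converge
uniformly to ${\rm e}^{2i\vartheta}$, since
$|\ze|\le C\omega(\ga)|a|^{-1/2}$. If no loop met $\Th$, their winding
number about $\Th$ would be both 0 and 2.
\end{proof}

\section{A priori estimates}
\label{s4}

In this section $a\ne0$ and all solutions are smooth. We write $B_d$ for
concentric discs of radius $d$, with arbitrary centre.

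\subsection{Bounding the slope}

First we show that a bound on $v$ controls $u$.

\begin{lem} If $(u,v)$ solves \eqref{eCR} on $B_{3d}$ with $\rho\le M$, then
the oscillation of $u$ on $B_d$ is at most $C(M,d)$.
\label{losc}
\end{lem}

\begin{proof} Testing \eqref{eQ} with $\eta v$ for a cutoff function $\eta$
gives $2\int\eta|\ze|^2=\int(\rho\,\eta_{xx}+v^2\eta_{yy})$. So
$\int_{B_{2d}}|\ze|^2\le C$. Let $N$ be the SL 3-fold \eqref{eN} over
$B_{2d}$. Contracting $\Re(\d z_1\wedge\d z_2\wedge\d z_3)$ with the generator
of $\U(1)$ gives $\d x\wedge\d y+\d u\wedge\d v$. Hence
\begin{equation}
{\rm vol}(N)=2\pi\int_{B_{2d}}(1+|\ze|^2)\,\d x\,\d y\le C.
\label{evol}
\end{equation}
On $N$ we have $|z_1|^2+|z_2|^2=2\rho\le2M$. So for some $\ep=\ep(M,d)$, the
balls of radius $\ep$ in $\C^3$ about points of $N$ over $B_d$ do not meet
$\pd N$. As $N$ is minimal, each meets $N$ in volume at least
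$\frac43\pi\ep^3$, by the monotonicity formula \cite[\S17]{Sim2}. If
$u=\Im z_3$ has oscillation greater than $2n\ep$ on $B_d$, then we can find
$n$ disjoint such balls. So \eqref{evol} bounds $n$.
\end{proof}

We state the main step for curves that need not be graphs, as we shall use
this in \S\ref{s7}.

\begin{prop} For each $\sigma>0$ there exists $\kappa>0$, independent of
$a$, such that the following holds. Let $D\subset\R^4$ be a compact embedded
pseudoholomorphic disc on which $|x|,|u|\le\frac14$ and $\rho\le\de_1$, and
let $Z=(x_0,y_0,u_0,v_0)\in D$. Suppose that the projection of $\pd D$ to the
$(x,y)$-plane stays at distance at least $\sigma$ from $(x_0,y_0)$, and has
winding number $\pm1$ about it. Then $|\Th+1|\ge\kappa$ at $Z$.
\label{pmain}
\end{prop}

\begin{proof} If not, there are $a_k,D_k,Z_k$ with $\Th_k\to-1$. Reflecting
if necessary, we may suppose $|\Th_k|\le1$. If $|\Th_k|<1$, Proposition
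\ref{ponto} gives $\ga_k,\vartheta_k$ and a translate $D_k'$ of
$R_{-\vartheta_k}D_k$ which is tangent to $\Sigma_{\ga_k}$ at the image $Z_k'$
of $Z_k$. If $|\Th_k|=1$ the same holds with $\ga_k=0$, where $\Sigma_0$
denotes a suitable plane $u=0$, $v={\rm constant}$.

Let $\ze_k',\Th_k'$ describe the common slope at $Z_k'$. Then
$|\Th_k'|=|\Th_k|\to1$, and $\ze_k'$ is bounded by Proposition \ref{pslope}.
So $\Im\ze_k'\to0$, and Proposition \ref{pflat} gives $\ga_k\to0$ and
$\Th_k'\to1$. Therefore ${\rm e}^{2i\vartheta_k}=\Th_k/\Th_k'\to-1$, that is,
$\cos\vartheta_k\to0$.

Write $(x',y',u',v')$ for the point of $D_k'$ corresponding to
$(x,y,u,v)\in D_k$. For large $k$ the point $(x',y')$ lies in the rectangle
\eqref{eflat} associated to $Z_k'$. So we may define $F_k:D_k\to\R^2$ by
\[
F_k=\bigl(u'-u^{\ga_k}(x',y'),\;v'-v^{\ga_k}(x',y')\bigr).
\]
By \eqref{eflat} and $\cos\vartheta_k\to0$ we have
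$F_k=-\sin\vartheta_k\cdot(x-x_0,y-y_0)+o(1)$, uniformly on $D_k$. Thus for
large $k$, $F_k$ is nonzero on $\pd D_k$ and has winding number $\pm1$ there.

The zeroes of $F_k$ are the points of $D_k'\cap\Sigma_{\ga_k}$, and their
local degrees are the intersection indices. They are isolated, since
otherwise $F_k\equiv0$ by connectedness. So they all count with the same
sign, and $Z_k'$ counts at least twice. This is a contradiction.
\end{proof}

\begin{thm} Let $a\ne0$, and let $(u,v)$ solve \eqref{eCR} on $B_{3d}$ with
$\rho\le M$. Then \eqref{emain} holds at the centre, with $C$ depending only
on $M$ and $d$.
\label{test}
\end{thm}

\begin{proof} Translate so that $x=u=0$ at the centre. By Lemma \ref{losc},
a dilation by some $t=t(M,d)\le1$ takes the graph over $\overline B_d$ to a
disc as in Proposition \ref{pmain}, with $\sigma=t^2d$. As
$\Th+1=2/(1-i\ze)$, we get $|\ze|\le1+2/\kappa$. Now use \eqref{ezeta}.
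\end{proof}

\subsection{Bounding $\pd f$ in terms of $f$}

The following energy inequality will be used both here and at the boundary.

\begin{lem} Let $f\in C^2(S)$ solve \eqref{eP}, where $S$ is compact with
smooth boundary. Let $g=(f-k)_+$ for a constant $k$, and let $0\le\eta\le1$
be smooth, with $\eta g=0$ on $\pd S$ and $g\le\mu$ on the support of
$\eta$. Then
\[
\int_S\eta^2\bigl({\textstyle\frac12}A(y,g_x)g_x+g_y^2\bigr)\le
\int_S\Bigl(2\mu|\eta_x|\arsinh\frac{4\mu|\eta_x|}{|y|}+4\mu^2\eta_y^2\Bigr).
\]
\label{lcacc}
\end{lem}

\begin{proof} Write $A=A(y,g_x)$. Testing with $\eta^2g$ gives
\[
\int\eta^2(Ag_x+2g_y^2)\le\int\bigl(2\mu\eta|\eta_x||A|
+4\mu\eta|\eta_y||g_y|\bigr).
\]
The last term is at most $\eta^2g_y^2+4\mu^2\eta_y^2$. Where
$\eta|g_x|\ge4\mu|\eta_x|$, the first term on the right is at most
$\frac12\eta^2Ag_x$. Elsewhere $\eta|A|\le\arsinh(4\mu|\eta_x|/|y|)$, by
\eqref{eA} and the concavity of $\arsinh$ on $[0,\infty)$.
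\end{proof}

\begin{prop} Let $f$ solve \eqref{eP} on $B_{4d}$, with $|f|,|y|,|a|\le M$.
Then $|\pd f|\le C(M,d)$ at the centre.
\label{pgrad}
\end{prop}

\begin{proof} Put $\beta=\arsinh$. Lemma \ref{lcacc} with $k=-M$ gives
$\int_{B_{3d}}(v\beta(v)+u^2)\le C$. Testing \eqref{eQ} with $\eta\beta(v)$
gives
\[
\int\eta\,\beta'(v)\bigl(\rho^{-1}v_x^2+2v_y^2\bigr)
=\int\bigl(H_1\eta_{xx}+2H_2\eta_{yy}\bigr),
\]
where $H_1=\int_0^v\beta(t)(t^2+y^2+a^2)^{-1/2}\d t$ lies in $[0,|v|]$, and
$H_2=\int_0^v\beta(t)\d t$ lies in $[0,v\beta(v)]$. The left hand side is at
least $c\int\eta|\pd(\beta(v))|^2$. So $\beta(v)$ is bounded in
$W^{1,2}(B_{2d})$, and hence in $C^0$ on some circle of radius between $d$
and $2d$. By the maximum principle $|v|\le C$ on $B_d$. Lemma \ref{losc} and
the bound on $\int u^2$ then give $|u|\le C$ on $B_{d/3}$.
\end{proof}

\section{The Dirichlet problem for $f$}
\label{s5}

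\subsection{Smooth boundaries when $a\ne0$}

Convexity can be removed from \cite[Th.~7.6]{J1} using the standard
logarithmic barrier of \cite[\S14.1]{GiTr}.

\begin{prop} Let $S$ be the closure of a bounded open set in $\R^2$ with
smooth boundary, and let $a\ne0$, $k\ge0$ and $\alpha\in(0,1)$. Each
$\phi\in C^{k+2,\alpha}(\pd S)$ is the boundary value of a unique solution
$f\in C^{k+2,\alpha}(S)$ of \eqref{eP}.
\label{psmooth}
\end{prop}

\begin{proof} Uniqueness is Lemma \ref{lcomp}. By \cite[Th.~13.8]{GiTr} and
elliptic regularity, existence follows from an a priori $C^1$ bound for
solutions with boundary data $\tau\phi$, uniform in $\tau\in[0,1]$. Since
$f,u,v$ obey the maximum principle, we need only bound $\pd f$ on $\pd S$.

Extend $\phi$ to $C^2(S)$ and let $d$ be the distance to $\pd S$. Near
$\pd S$ put $\Psi=\pm\tau\phi+\psi(d)$, where $\psi'\ge1$ and $\psi''\le0$.
For this function $|a|\le\rho\le C\psi'$, so
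\[
\Psi_{xx}+2\rho\Psi_{yy}\le\min(1,2|a|)\,\psi''+C(\psi')^2.
\]
Take $\psi=\nu^{-1}\log(1+Kd)$, for which $\psi''=-\nu(\psi')^2$. Choose
$\nu$ large, then $d_1\le1/(2\nu)$ small, and then $K$ large. Then $\Psi$ is
a supersolution on $\{d\le d_1\}$, and $\psi(d_1)\ge2\sup|\phi|$. Lemma
\ref{lcomp} gives $|f-\tau\phi|\le\psi(d)$ there, which bounds $\pd f$
on $\pd S$.
\end{proof}

\subsection{Continuity at the boundary}

We now need a modulus of continuity at the boundary which depends neither on
$a$ nor on the shape of the boundary. For large $f_x$ the flux $A$ grows only
logarithmically. As a result we gain very little at each scale, but just
enough.

\begin{prop} Given $M,d,\ep>0$, there exists $\de>0$ such that the following
holds. Let $S$ be compact with smooth boundary, and let $f\in C^2(S)$ solve
\eqref{eP}, with $0<|a|\le M$ and $f\le M$. Let $B_d$ have centre
$(x_0,y_0)$ with $|y_0|\le M$. Suppose that $f\le0$ on $\pd S\cap B_d$, and
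that some path $\Gamma$ disjoint from $S$ joins $(x_0,y_0)$ to $\pd B_d$. Then
$f\le\ep$ on $S\cap B_\de$.
\label{pbdy}
\end{prop}

\begin{proof} Take $x_0=0$, and use coordinates $x$ and $s=y-y_0$. Let $g$
be $f_+$ on $S$ and zero elsewhere. For $\ell>0$ put
\[
L=\log(1/\ell),\quad T_\ell=\bigl\{|x|\le3\ell,\;\>|s|\le3\ell^{1/2}\bigr\}
\quad\text{and}\quad\lambda(\ell)=\max\nolimits_{T_\ell}g.
\]
Constants will depend only on $M,\ep$, and $\ell$ will be small depending on
$M,d,\ep$. We shall prove that
\begin{equation}
\lambda(\ell/L^3)\le\lambda(\ell)-c/L\quad\text{whenever $\lambda(\ell)\ge\ep$.}
\label{egain}
\end{equation}
This is enough. On iterating, the values of $L$ satisfy
$L_{n+1}=L_n+3\log L_n$. So $L_n=O(n\log n)$ and $\sum1/L_n$ diverges, and
$\lambda<\ep$ after a number of steps depending only on $M,d,\ep$.

Suppose $\lambda(\ell)\ge\ep$, and put $G=\lambda(\ell)-g$ on $T_\ell$. Then
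$G\ge0$, and $G\ge\ep$ on $\Gamma$, and $G$ solves \eqref{eP} wherever
$G<\ep$. So Lemma \ref{lcomp} gives:
\begin{itemize}
\item[$(*)$] If $\Phi\le\frac12\ep$ is a smooth subsolution on a closed
rectangle $R\subset T_\ell$, then each point of $R$ where $G<\Phi$ is joined
to $\pd R$ by a path on which $G<\Phi$.
\end{itemize}
Note that every function of the form $(c_1x+c_2)(c_3s+c_4)$ solves \eqref{eP}.

\smallskip
\noindent{\bf Step 1.} {\it Let $\ell^{3/4}\le h\le\ell^{1/2}$ and
$|s_1|\le\ell^{1/2}$. Suppose that $G\ge\frac12\ep$ on a path in
$T_\ell\cap\{|x|\le\ell\}$ meeting both the lines $s=s_1$ and $s=s_1+h$. Then}
\[
G\ge c\,\frac{h^2}{\ell}\,\sin\frac{\pi(s-s_1)}{h}\quad
\text{\it on $[-\ell,\ell]\times[s_1,s_1+h]$.}
\]

On $[-2\ell,2\ell]\times[s_1,s_1+h]$ define
$\Phi_\pm=c\,h^2\ell^{-1}\sinh(2\pm x/\ell)\sin(\pi(s-s_1)/h)$. Then
$\rho P(\Phi_\pm)=\Phi_\pm(\ell^{-2}-2\pi^2\rho h^{-2})$, where
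$\rho\le c\cosh(4)h^2\ell^{-2}+C$. So for small $c$ and $\ell$ these are
subsolutions, and are at most $\frac12\ep$. Each vanishes on three sides of
the rectangle. If the claim failed at a point, then $G<\min(\Phi_+,\Phi_-)$
there, and $(*)$ would give a path from $x=-2\ell$ to $x=2\ell$ within the
rectangle on which $G<\frac12\ep$. This would have to cross the given path,
which is impossible.

\smallskip
\noindent{\bf Step 2.} {\it There exists $\theta\in(0,1)$ as follows. Let
$\ell^{1/2}\le\mu\le\ep$ and $0<k\le\theta(\mu\ell/L)^{1/2}$. Suppose that
for each $x\in[-\frac12\ell,-\frac14\ell]$, the segment
$\{x\}\times[-k,k]$ contains a point with $G\ge\mu$. Then $G\ge\frac12\mu$ on
the whole of one of these segments.}

Put $H=(\mu\ell/L)^{1/2}$, so that $\ell\le H\le\ell^{1/2}$. Apply Lemma
\ref{lcacc} to $g'=(\mu-G)_+$, with $\eta=1$ on $[-\ell,\ell]\times[-H,H]$ and
supported in the rectangle of twice the size. This gives
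\[
\int_{-\ell}^\ell\int_{-H}^H(g'_y)^2\le C\bigl(\mu HL+\mu^2\ell/H\bigr)
=2C\mu^2\ell/H.
\]
So $\int_{-H}^H(g'_y)^2\d s\le C\mu^2/H$ for some
$x\in[-\frac12\ell,-\frac14\ell]$. As $g'$ has a zero on the corresponding
segment, $g'\le C\mu\theta^{1/2}\le\frac12\mu$ there, for small $\theta$.

\smallskip
\noindent{\bf Step 3.} Stop $\Gamma$ when it first meets the boundary of
$\{|x|\le\ell,\ |s|\le\ell^{1/2}\}$, and let $h$ be the maximum of $|s|$ on
it. Using the symmetries $x\mapsto-x$ and $y\mapsto-y$, we may suppose that
$\Gamma$ meets $s=h$, and that it ends on $x=-\ell$ if $h<\ell^{1/2}$. Put
$k_0=\theta(\ep\ell/L)^{1/2}$.

If $h\le k_0$, then Step 2 with $\mu=\ep$ gives a segment
$\{x_1\}\times[-k_0,k_0]$ on which $G\ge\frac12\ep$. Applying Step 1 to this
segment gives $G\ge c/L$ for $|x|\le\ell$ and $|s|\le\frac12k_0$. This
implies \eqref{egain}.

So suppose $h>k_0$. Applying Step 1 to $\Gamma$ gives
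\begin{equation}
G\ge c\,hs/\ell\quad\text{for $|x|\le\ell$ and $0\le s\le\tfrac12h$.}
\label{elin}
\end{equation}
We claim that for some $c_1\in(0,\frac18\ep]$ and all $0<k\le\frac12h$, each
segment $\{x\}\times[-k,k]$ with $x\in[-\frac12\ell,-\frac14\ell]$ contains a
point where $G\ge c_1k/h$. If $h=\ell^{1/2}$ this follows from \eqref{elin}.

If $h<\ell^{1/2}$, let $R=[-\ell,\ell]\times[-h,h]$ and
$\Phi=\ep|s|(x+\ell)/(4h\ell)$. Suppose the claim fails for some segment. Then
$G<\Phi$ at both its ends. Apply $(*)$ in the upper and lower halves of $R$.
This extends the segment to a path in $R$ on which $G<\ep$, which avoids
$x=-\ell$, meets $s=0$ only at $(x,0)$, and has one end on the upper half of
$\pd R$ and one on the lower half. Such a path must meet the union of $\Gamma$
and $[0,\ell]\times\{0\}$, as this union joins the side $x=-\ell$ to
$(\ell,0)$ in $R$. So it meets $\Gamma$, where $G\ge\ep$. This contradiction
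proves the claim.

Now take $k=\theta^2c_1\ell/(2hL)$ and $\mu=c_1k/h$. Since
$k_0<h\le\ell^{1/2}$, we have
\[
c\,\ell^{1/2}/L\le k\le\tfrac12h,\qquad c/L\le\mu\le\ep\qquad\text{and}\qquad
k^2\le\theta^2\mu\ell/L.
\]
By Step 2, $G\ge c/L$ on a segment $\{x_1\}\times[-k,k]$ with
$x_1\in[-\frac12\ell,-\frac14\ell]$. By \eqref{elin}, $G\ge c/L$ on
$[-\ell,\ell]\times\{k\}$. Hence $(*)$ gives
\[
G\ge\frac{c}{L}\cdot\frac{(\ell-x)(s+k)}{4\ell k}\quad
\text{on $[x_1,\ell]\times[-k,k]$.}
\]
So $G\ge c'/L$ for $|x|\le\frac14\ell$ and $|s|\le\frac12k$. This rectangle
contains $T_{\ell/L^3}$, and \eqref{egain} follows.
\end{proof}

\subsection{The main results}

\begin{thm} Let $\Om\subset\R^2$ be a bounded open set such that no connected
component of $\R^2\setminus\Om$ is a point. For example, $\Om$ may be any
bounded simply connected open set. Then for each $a\in\R$ and
$\phi\in C^0(\pd\Om)$ there is a unique $f\in C^0(\overline\Om)$ with
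$f|_{\pd\Om}=\phi$ which is a weak solution of \eqref{eP} in $\Om$. It lies in
$C^{1,1/2}_{\rm loc}(\Om)$, and depends continuously on $(\phi,a)$ in both
$C^0(\overline\Om)$ and $C^1_{\rm loc}(\Om)$.
\label{tf}
\end{thm}

\begin{proof} Uniqueness is Lemma \ref{lcomp}. Extend $\phi$ to a bounded
continuous function on $\R^2$, and choose smooth $\phi_j\to\phi$ uniformly on
$\overline\Om$. Choose nonzero $a_j\to a$, and compact sets $S_j\subset\Om$
with smooth boundary which exhaust $\Om$. Let $f_j$ be the solution on $S_j$
with data $\phi_j,a_j$ given by Proposition \ref{psmooth}. The $f_j$ are
uniformly bounded. By Proposition \ref{pgrad} and Theorem \ref{test} they
satisfy \eqref{emain} locally uniformly. As $\rho^{-1/2}\le|y|^{-1/2}$, they
are bounded in $C^{1,1/2}_{\rm loc}(\Om)$. So a subsequence converges in
$C^1_{\rm loc}$ to a weak solution $f\in C^{1,1/2}_{\rm loc}(\Om)$.

Let ${\bf x}\in\pd\Om$ and $\ep>0$. Choose a disc $B_d$ about $\bf x$ so small
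that $|\phi_j-\phi({\bf x})|\le\ep$ on $B_d$ for large $j$, and that the
component of $\bf x$ in $\R^2\setminus\Om$ meets $\pd B_d$. This component lies
in the open set $\R^2\setminus S_j$, so some path in $\R^2\setminus S_j$ joins
$\bf x$ to $\pd B_d$. Apply Proposition \ref{pbdy} to
$\pm(f_j-\phi({\bf x}))-\ep$ and let $j\to\infty$. We get
$|f-\phi({\bf x})|\le2\ep$ on $\Om\cap B_\de$. So $f$ extends continuously
with boundary value $\phi$.

All these estimates are uniform for $(\phi,a)$ in a compact set. Continuous
dependence therefore follows from the Arzel\`a--Ascoli Theorem and uniqueness.
\end{proof}

\begin{thm} Let $a\in\R$. Every weak solution of \eqref{eP} on an open set
$\Om$ lies in $C^{1,1/2}_{\rm loc}(\Om)$. Every weak solution $(u,v)$ of
\eqref{eCR} on $\Om$ has the following properties.
\begin{itemize}
\item[\rm(a)] Given nonzero $a_j\to a$, on each closed disc in $\Om$ it is a
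uniform limit of smooth solutions with parameters $a_j$.
\item[\rm(b)] It is real analytic away from its singular points, and the
convergence in {\rm(a)} is smooth there.
\item[\rm(c)] If $\rho\le M$ on $\Om$ then \eqref{emain} holds at all
nonsingular points, with $C$ depending only on $M$ and the distance to
$\pd\Om$. Thus locally $v$ is Lipschitz, and $u$ is Lipschitz in $x$ and
$C^{0,1/2}$ in $y$.
\end{itemize}
\label{treg}
\end{thm}

\begin{proof} On a disc compactly contained in $\Om$, a weak solution $f$
agrees with the solution of Theorem \ref{tf} having the same boundary values.
By uniqueness, the whole sequence $f_j$ in that proof converges to $f$. This
gives the first claim and (a). Part (b) follows from \S\ref{s22}(iii) and the
analyticity of smooth solutions of analytic elliptic equations. Part (c)
follows from (a) and Theorem \ref{test}.
\end{proof}

This is optimal. For the solution \eqref{eHL} with $a=0$ we have
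$u^*(0,y)=-y|y|^{-1/2}$ and $v^*(x,0)=x|x|$. So $|u^*_y|=\frac12\rho^{-1/2}$
on the $y$-axis and $|v^*_x|=2\rho^{1/2}$ on the $x$-axis, and the potential
is not $C^{1,\alpha}$ for any $\alpha>\frac12$. Also $v^*_y$ is dilation
invariant and not constant, so $v^*$ is not $C^1$.

\section{The Dirichlet problem for $v$}
\label{s6}

Constants cannot be added to solutions of \eqref{eQ}, so here the harder
question is uniqueness. We use an inequality of Kato type, together with
the weight $K-y^2$ from \cite[\S8.1]{J1}.

\begin{prop} Let $S$ be a domain and $a\in\R$. For $j=1,2$ let $(u_j,v_j)$
be a weak solution of \eqref{eCR} in $S^\circ$ with $v_j\in C^0(S)$. If
$v_1\le v_2$ on $\pd S$, then $v_1\le v_2$ on $S$.
\label{pvcomp}
\end{prop}

\begin{proof} Put $\sigma=v_1-v_2$ and $\tau=A(y,v_1)-A(y,v_2)$. We claim that
\begin{equation}
\int\bigl(\tau_+\chi_{xx}+2\sigma_+\chi_{yy}\bigr)\ge0\quad
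\text{for all $0\le\chi\in C^\infty_c(S^\circ)$.}
\label{ekato}
\end{equation}
This is a local statement, so by Theorem \ref{treg}(a) and \eqref{eA} we may
suppose $a\ne0$. Then $\tau=b\sigma$ for a smooth function $b>0$. Test
$\tau_{xx}+2\sigma_{yy}=0$ with $\chi\min(\sigma_+/\ep,1)$. The terms
containing the derivative of the last factor are nonnegative, apart from
$\ep^{-1}\int_{0<\sigma<\ep}\chi\,b_x\sigma\sigma_x$, which tends to zero
with $\ep$. This proves \eqref{ekato}.

Let $d$ be the distance to $\pd S$. We next show that
\begin{equation}
\int_{\{d<t\}}\bigl(\tau_+(d_x^2+|d_{xx}|)+\sigma_+\bigr)=o(t)
\quad\text{as $t\to0$.}
\label{elayer}
\end{equation}
Parametrize a level curve of $d$ near $\pd S$ by arclength, as $(x(s),y(s))$.
On it $|d_x|=|y'|$ and $|d_{xx}|\le|y''|$, and the $C^3$ norm of $y(s)$ is
uniformly bounded. Given $0<\de\le1$, divide the curve into $O(\de^{-1/4})$
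arcs of length at most $\de^{1/4}$. Let $j=1$ or 2, and let $m$ be the minimum
of $|y^{(j)}|$ on one arc. There $|y^{(j)}|\le m+C\de^{1/4}$, and if $m>0$ then
the set $\{|y|\le\de\}$ has length at most $C(\de/m)^{1/j}$. So the arc
contributes at most $C\de^{1/2}$ to $\int_{|y|\le\de}|y^{(j)}|\,\d s$.

Summing over the arcs gives
$\int_{|y|\le\de}(|y'|+|y''|)\,\d s\le C\de^{1/4}$, and hence
$\int(|y'|+|y''|)|y|^{-1/8}\d s\le C$. But
$\tau_+\le2\arsinh(\sigma_+/|y|)\le C(\sigma_+/|y|)^{1/8}$, and $\sigma_+\to0$
uniformly at $\pd S$. So \eqref{elayer} follows from the coarea formula.

For small $0<4t'<t$, choose a smooth function $\theta$ with
$0\le\theta'\le1/t$, such that $\theta=0$ on $[0,t']$, $\theta'=1/t$ on
$[2t',t]$ and $\theta'=0$ on $[2t,\infty)$. We can arrange that
$\theta''\le2/(tt')$ on $[t',2t']$, and $\theta''\le0$ elsewhere. Put
$\chi=(K-y^2)\theta(d)$ in \eqref{ekato}, where $K>y^2$ on $S$. As
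$\theta\ge\frac12$ on $[t,\infty)$, we get
\[
\int_{\{d>t\}}\sigma_+\le\frac{C}{tt'}\int_{\{d<2t'\}}(\tau_+d_x^2+\sigma_+)
+\frac Ct\int_{\{d<2t\}}(\tau_+|d_{xx}|+\sigma_+).
\]
Letting $t'\to0$ and then $t\to0$, equation \eqref{elayer} gives $\sigma_+=0$.
\end{proof}

\begin{thm} Let $S$ be a domain, $a\in\R$ and $\phi\in C^0(\pd S)$. Then there
is a weak solution $(u,v)$ of \eqref{eCR} in $S^\circ$ with $v\in C^0(S)$ and
$v|_{\pd S}=\phi$. It is unique up to adding a constant to $u$, and $v$
depends continuously on $(\phi,a)$ in $C^0(S)$.
\label{tv}
\end{thm}

\begin{proof} Uniqueness follows from Proposition \ref{pvcomp}. Choose smooth
$\phi_j\to\phi$ uniformly and nonzero $a_j\to a$. Let $(u_j,v_j)$ be the
solutions given by \S\ref{s22}(i), with $u_j=0$ at a fixed interior point. The
$v_j$ are uniformly bounded. By Theorem \ref{test}, a subsequence converges
locally uniformly in $S^\circ$ to a weak solution $(u,v)$.

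Let ${\bf x}\in\pd S$ and $k>\phi({\bf x})$, and choose a small disc $B_d$
about $\bf x$ with $\phi_j<k$ on $\pd S\cap B_d$ for large $j$. Extend
$g=(v_j-k)_+$ by zero to $B_d$. Testing \eqref{eQ} with $\eta g$ gives
\[
\int\eta(\rho^{-1}g_x^2+2g_y^2)=\int(H\eta_{xx}+g^2\eta_{yy}),\qquad
H=\int_k^{k+g}\frac{(t-k)\,\d t}{(t^2+y^2+a_j^2)^{1/2}}.
\]
Here $0\le H\le C\arsinh(C/|y|)$, so $\int_{B_{d/2}}|\pd g|^2\le C$
independently of $j$. By the Courant--Lebesgue argument, for small $\de$ the
oscillation of $g$ is at most $C|\log\de|^{-1/2}$ on some circle about $\bf x$
of radius between $\de$ and $\de^{1/2}$. This circle meets $\pd S$, where
$g=0$. So by the maximum principle $v_j\le k+C|\log\de|^{-1/2}$ on
$S\cap B_\de$. The same argument applies to $-v_j$. Hence $v$ attains the
boundary value $\phi$, and continuous dependence follows as in
Theorem \ref{tf}.
\end{proof}

\section{Tangent cones}
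\label{s7}

Now let $a=0$. The solutions $\pm(u^*,v^*)$ give the two Harvey--Lawson
$T^2$-cones. For $\beta\in\R$, the solution $(\beta x,\beta y)$ gives two
3-planes meeting along a line.

\begin{thm} Let $(u,v)$ be a weak solution of \eqref{eCR} with $a=0$ near
$(0,0)$, with $u(0,0)=v(0,0)=0$. Then as $t\to0_+$ the rescaled solutions
\[
\bigl(t^{-1}u(tx,t^2y),\;t^{-2}v(tx,t^2y)\bigr)
\]
converge locally uniformly on $\R^2$, either to $\pm(u^*,v^*)$ or to
$(\beta x,\beta y)$ for some $\beta\in\R$. The corresponding cone, with
multiplicity one, is the unique tangent cone of $N$ at $0$.
\label{tcone}
\end{thm}

\begin{proof} The estimates \eqref{emain} are dilation invariant, and imply
that $|v|\le C(x^2+|y|)$ and $|u|\le C(|x|+|y|^{1/2})$. So every sequence
$t\to0$ has a subsequence along which the rescaled solutions converge to a
weak solution on $\R^2$. The convergence is smooth off the $x$-axis. As $\ze$
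is bounded, \eqref{evol} shows that no volume concentrates over the $x$-axis.
Hence $t^{-1}N$ converges as a varifold to the 3-fold of the limit solution,
with multiplicity one. For the same reason, $N$ is the varifold limit of the
smooth SL 3-folds given by Theorem \ref{treg}(a), and so is stationary. By the
monotonicity formula its tangent varifolds are cones \cite[\S42]{Sim2}. So
every limit solution is dilation invariant.

The dilation invariant solutions can be read off from \cite[\S5]{J3}, but we
give a direct argument. If $(u,v)$ is one, then $xu_x+2yu_y=u$ and
$xv_x+2yv_y=2v$. Put
\[
I=xv-yu,\qquad n=x^2+u^2+2\rho\qquad\text{and}\qquad D=x^2+2y^2/\rho.
\]
At nonsingular points \eqref{eCR} gives $Dv_x=2I$ and $Dv_y=xu+2yv/\rho$. From
these we find $I_x=3xI/D$ and $n_x=2xn/D$. So $In^{-3/2}$ is independent of
$x$ for $y\ne0$. Being dilation invariant and continuous, it is constant on
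$\R^2\setminus\{0\}$. If the constant is zero then $v_x=0$, and
$(u,v)=(\beta x,\beta y)$ on each half plane $\pm y>0$. The two values of
$\beta$ agree as $u$ is continuous.

Otherwise, after reflecting, $I>0$ on $\R^2\setminus\{0\}$. Then $\rho>0$ and
$v_x>0$ there, and by homogeneity $(x,y)\mapsto(v,y)$ is a diffeomorphism of
$\R^2\setminus\{0\}$. The function $g=\frac23I$ satisfies
$\d g=x\,\d v-u\,\d y$, and so solves \eqref{eMA}. In polar coordinates
$(r,\theta)$ on the $(v,y)$-plane we may write $g=(r\,m(\theta))^{3/2}$, and
\eqref{eMA} becomes $m''+m=\frac49m^{-2}$. The constant solution gives
$(u^*,v^*)$.

A nonconstant solution with minimum $m_1$ and maximum $m_2$ satisfies
$m(m')^2=(m_2-m)(m-m_1)(m+m_1+m_2)$. So its least period is
\[
T(e)=2\int_0^\pi\Bigl(\frac{1+e\cos s}{3+e\cos s}\Bigr)^{1/2}\d s,
\quad\text{where}\quad e=\frac{m_2-m_1}{m_2+m_1}\in(0,1).
\]
Clearly $T<2\pi$. The function $T$ is even and strictly concave on $[-1,1]$
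with $T(1)=\pi$, so $T(e)>\pi$. Thus $2\pi$ is not a period, and this case
does not occur.

It remains to show that there is only one limit. The set of limits is
connected, and $\pm(u^*,v^*)$ are isolated in our list. So we need only exclude
two limits with slopes $\beta_1\ne\beta_2$. Choose a rotation which makes the
slope $\beta_2$ vertical. It takes the plane of slope $\beta_1$ to a graph
over the $(x,y)$-plane. Fix a small closed disc $B$ about 0, and a value of $t$
for which the rescaled solution is very close to $(\beta_1x,\beta_1y)$ on $B$.
Proposition \ref{pmain} then applies to the rotated graphs of its smooth
approximations, with a fixed $\sigma$, at all points over a smaller disc. In
the limit, $\ze$ is bounded away from $\beta_2$ at all nonsingular points
near $0$. But smooth convergence to $(\beta_2x,\beta_2y)$ off the $x$-axis
gives points tending to 0 at which $\ze\to\beta_2$. This is a contradiction.
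\end{proof}

\end{document}
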